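\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\zb}{\bar z}
\newcommand{\sF}{\sigma\!\cdot\!F}
\newcommand{\SM}{{\rm SM}}
\begin{document}

\title{Complete heavy fermion loop corrections to $b\to s\gamma$ at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in a constant background field, we derive the complete two-loop correction to the Wilson coefficients $C_7$ and $C_8$ from a closed loop of new fermions. The fermions do not mix with those of the standard model. They may have any masses, charges, chiral couplings and CP phases, and may couple to any number of flavor-aligned Higgs doublets. The result is gauge independent and exact in the masses, and it reduces to one-dimensional integrals. For standard model fermions it reproduces the heavy and light top limits of the function of Czarnecki and Marciano. With one Higgs doublet, heavy fermions can never lower $C_8$. Vector-like fermions of mass $M$ decouple as $M^{-2}\ln M^2$, and the logarithm comes from scalar self energies that the earlier general calculation omitted. For the masses and $W$ couplings of the $200$ GeV benchmark of Yang and Feng, the $W$ and Goldstone diagrams change the branching ratio of $B\to X_s\gamma$ by less than $0.02\%$.
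\end{abstract}

\maketitle

\section{Introduction}

The inclusive decay $B\to X_s\gamma$ is loop induced and is known accurately in both theory and experiment, so it constrains many extensions of the standard model (SM). For $E_\gamma>1.6$ GeV, the experimental average and the SM prediction are \cite{Misiak}
\begin{equation}
BR^{\rm exp}=(3.49\pm0.19)\times10^{-4},\qquad
BR^{\SM}=(3.54\pm0.14)\times10^{-4}.
\end{equation}
At this precision a two-loop effect of a few percent would matter. New fermions that couple only to gauge and Higgs bosons first enter the decay at two loops.

In the SM, Czarnecki and Marciano computed the closed fermion loops \cite{CM}. Strumia studied the heavy top limit \cite{Strumia}, and Gambino and Haisch added the bosonic corrections and confirmed Ref.~\cite{CM} \cite{GH}. The NNLO analysis of the two-Higgs-doublet model lists the corresponding electroweak corrections as unknown \cite{HMS}. For very heavy new particles one can use the one-loop matching of anomalous gauge couplings \cite{BH} and of dimension six operators \cite{SMEFT}. That approach gives the first term in $1/M^2$.

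The closest work to ours is that of Yang and Feng \cite{YF}, whose formulae have since been applied to supersymmetric models \cite{BLSSM}. They kept general masses and couplings and found corrections of up to $5\%$ at $M=200$ GeV. Their calculation covers the loops attached to $WW$, $WG$ and $WH$ lines, where $G^\pm$ is the Goldstone boson and $H^\pm$ a charged Higgs boson. It drops the $GG$ diagrams as suppressed by $m_b^2$, and it does not contain the $GH$ and $HH$ diagrams. It also treats the Goldstone couplings as free parameters, and its $WW$ term tends to a nonzero constant as $M\to\infty$.

Here we obtain the whole closed-loop contribution, Eq.~(\ref{master}), with the form factors in Eqs.~(\ref{PiT}), (\ref{a}), (\ref{b}) and (\ref{PiS}). To our knowledge it has not been given before for any fermion sector other than that of the SM. The $GG$ diagrams carry the top Yukawa coupling, and they dominate for heavy fermions coupled to the SM Higgs doublet. The $WW$ term of a vector-like multiplet falls as $1/M^2$.

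We use the external field technique \cite{Schwinger,NSVZ} together with dispersive insertion of the inner loop, a device familiar from Barr--Zee diagrams \cite{BZ}. These methods keep the calculation short enough to be followed by hand.

In section \ref{sec2} we derive the Wilson coefficients and their heavy mass limit. Section \ref{sec3} treats the branching ratio, and section \ref{sec4} contains our conclusions. Appendix \ref{appA} derives the form factors and checks the Ward identities. Appendix \ref{appB} compares the result with Ref.~\cite{CM}.

\section{The Wilson coefficients from the two-loop diagrams\label{sec2}}

The dipole part of the effective Hamiltonian is
\begin{equation}
H_{eff}=-\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\,\frac{m_b}{16\pi^2}\,
\bar s\,\sigma^{\mu\nu}\big(C_7\,eF_{\mu\nu}+C_8\,g_sT^aG^a_{\mu\nu}\big)P_R\,b ,
\end{equation}
with $P_\mu=i\partial_\mu-eQA_\mu-g_sT^aG^a_\mu$ as the covariant momentum. We set $m_u=m_c=m_s=0$ and work to first order in $m_b$. Masses are in units of $m_W$, $x=m_t^2$, and $g^2=4\sqrt2G_Fm_W^2$.

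Let $S_j^+$ be the charged scalars, with $S_0^+=G^+$. Let $(U,D)$ be a pair of distinct fermion mass eigenstates with $Q_U-Q_D=1$ and color multiplicity $N$. The couplings are
\begin{align}
{\cal L}={}&-\frac{g}{\sqrt2}W^+_\mu\Big[V_{tb}\,\bar t\gamma^\mu P_Lb
+\bar U\gamma^\mu(w_LP_L+w_RP_R)D\Big]\nonumber\\
&+\frac{g}{\sqrt2}\sum_jS_j^+\Big[V_{tb}\,\bar t(\xi^u_jm_tP_L-\xi^d_jm_bP_R)b
+\bar U(y_L^jP_L+y_R^jP_R)D\Big]+{\rm h.c.},
\label{L}
\end{align}
with the same $\xi_j^{u,d}$ for the other quarks (flavor alignment \cite{PT}). In the type II model, $\xi_1^u=\cot\beta$ and $\xi_1^d=-\tan\beta$. A neutral member of a pair may be a Majorana fermion. Gauge invariance makes $G^+$ couple through $W_\mu^+-P_\mu G^+$, which gives
\begin{equation}
\xi_0^u=\xi_0^d=1,\qquad y^0_L=m_Uw_L-m_Dw_R,\qquad y^0_R=m_Uw_R-m_Dw_L .
\label{yG}
\end{equation}
We use the abbreviations
\begin{gather}
\kappa=\frac{Ng^2}{32\pi^2},\quad A=|w_L|^2+|w_R|^2,\quad A_-=|w_L|^2-|w_R|^2,\quad
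w_Lw_R^*=R+iI,\nonumber\\
m_\pm=m_U\pm m_D,\quad \delta=m_U^2-m_D^2,\quad Y=\tfrac12(Q_U+Q_D).
\end{gather}
Every form factor below is summed over all pairs. Anomaly cancellation requires $\sum\kappa YA_-=0$.

Shrinking the closed loop to a point turns each two-loop diagram into a one-loop diagram with one insertion of the fermion determinant. Three kinds of insertion give nothing new. Tadpoles are absorbed by expanding around the true vacuum and using the physical quark masses. Two-point functions on the external line renormalize $e$ or $g_s$, or vanish for a real photon. A single gluon attached to the closed loop gives ${\rm Tr}\,T^a=0$, so the terms proportional to $T^c_\alpha$ in Ref.~\cite{YF} are absent.

Since the flavor change requires a charged boson, what remains is the self energy matrix of $(W^+,S_j^+)$, with or without the photon attached. The determinant is gauge invariant, so the on-shell amplitude does not depend on the gauge. We choose the background Landau gauge $P\cdot W=0$, in which $m_0=0$.

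The dimension six operators containing a derivative of $F_{\mu\nu}$ vanish for a real photon. We may therefore take $F_{\mu\nu}$ constant, and we absorb $e$ into it. The kernel of an operator is then a straight Wilson line times the Fourier transform of a function of momentum, called its symbol. To first order in $F$, symbols multiply as
\begin{equation}
f_1\star f_2=f_1f_2-\tfrac i2QF_{\mu\nu}\,\partial^\mu f_1\,\partial^\nu f_2 .
\label{star}
\end{equation}
The symbol of a one-loop self energy is the ordinary convolution of the symbols of its two propagators. For a fermion the symbol is
\begin{equation}
S(\ell)=\frac{\slashed\ell+m}{\ell^2-m^2}+\frac Q4\,\frac{\{\sF,\slashed\ell+m\}}{(\ell^2-m^2)^2}.
\label{S}
\end{equation}
Only one duality component of $F$ enters $C_7$, so we take $\sF=\sF\,P_R$. Writing $(F\ell)_\mu=F_{\mu\nu}\ell^\nu$, we then have
\begin{equation}
\sF\,\slashed\ell=4i\,\gamma\!\cdot\!(F\ell)P_L,\qquad
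\slashed\ell\,\sF=-4i\,\gamma\!\cdot\!(F\ell)P_R .
\label{dual}
\end{equation}
Between on-shell quarks, $\{\sF,\slashed p\}P_L$ and $4i\gamma\cdot(Fp)P_L$ both equal $m_b\,\sF$.

The operator ${\cal K}_{\mu\nu}=P^2g_{\mu\nu}-2iF_{\mu\nu}$ obeys ${\cal K}_{\mu\nu}P^\nu=P_\mu P^2$. It therefore commutes with the projector ${\cal T}_{\mu\nu}=g_{\mu\nu}-P_\mu(P^2)^{-1}P_\nu$. Omitting a factor $i$, the tree propagators are ${\cal T}(1-{\cal K})^{-1}$ and $(P^2-m_j^2)^{-1}$. We define
\begin{gather}
t=-q^2,\qquad d_W=\frac1{t+1},\qquad d_j=\frac1{t+m_j^2},\nonumber\\
u=Fq,\qquad F_\perp^{\mu\nu}=F^{\mu\nu}-\frac{u^\mu q^\nu-q^\mu u^\nu}{q^2}.
\end{gather}
The closed loop adds a term $\phi^\dagger\Pi\phi$ to the boson Lagrangian, where $\phi=(W^+,S^+_j)$ and
\begin{gather}
\Pi^{\mu\nu}=\big[{\cal T}\,\Pi_T({\cal K})\big]^{\mu\nu}+P^\mu\frac{\Pi_L}{P^2}P^\nu+i\,a\,F_\perp^{\mu\nu}+\cdots,\nonumber\\
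\Pi^\mu_{Wj}=P^\mu\varphi_j+i\,b_ju^\mu,\qquad
\Pi^\mu_{jW}=\varphi_j^*P^\mu-i\,\bar b_ju^\mu,\qquad \Pi_{jj'}=\Pi_{jj'}(P^2).
\label{decomp}
\end{gather}
The dots denote terms with a longitudinal index. The projector ${\cal T}$ removes them, together with $\Pi_L$ and $\varphi_j$. From now on we regard the form factors as functions of $t$.

The counterterms add polynomials of first degree in $t$ to $\Pi_T$ and $\Pi_{jj'}$, and leave $a,b_j,\bar b_j$ unchanged. We impose
\begin{equation}
\hat\Pi_T(0)={\rm Re}\,\hat\Pi_T(-1)=0,\qquad \hat\Pi_{jj'}(0)=\hat\Pi_{jj'}'(0)=0 .
\label{scheme}
\end{equation}
The first two conditions make $G_F$ the muon decay constant and $m_W$ the pole mass. The tree-level four-quark coefficient is then unchanged. The conditions on $\hat\Pi_{00}$ follow from the Ward identity $\hat\Pi_{00}=q^2\hat\Pi_L$ and from $\hat\Pi_L(0)=\hat\Pi_T(0)$. The condition $\hat\Pi_{0j}(0)=0$ is Goldstone's theorem. The others define the masses and couplings of the physical charged scalars.

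Let $\delta{\cal D}=-{\cal D}\hat\Pi{\cal D}$ be the correction to the boson propagator matrix ${\cal D}$. After Wick rotation, $\Delta C_7$ is the coefficient of $m_b\,\sF$ in
\begin{equation}
\int_0^\infty t\,dt\,\big\langle\bar\Gamma\,S_t(p+q)\,\Gamma\,\delta{\cal D}(q)\big\rangle-(x\to0).
\label{line}
\end{equation}
The brackets average over the direction of $q$, and the subtraction is the GIM mechanism. The $b$ vertex $\Gamma$ is $-\gamma^\mu P_L$ or $\xi_j^um_tP_L-\xi_j^dm_bP_R$. The $s$ vertex $\bar\Gamma$ is $-\gamma^\nu P_L$ or $\xi_j^{u*}m_tP_R$.

\subsection{The corrections from a fermion loop in the $W^\pm$ self energy}

The corrected propagator has two parts,
\begin{equation}
\delta{\cal D}={\cal T}\,\delta d_W-i\,a\,d_W^2F_\perp,\qquad \delta d_W=-d_W^2\hat\Pi_T ,
\end{equation}
where $\delta d_W$ is evaluated at $t=-{\cal K}$. For $m_+>1$, appendix \ref{appA} gives
\begin{gather}
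\hat\Pi_T=-t(t+1)\int_{m_+^2}^\infty\frac{\rho_T(s)\,ds}{s(s-1)(s+t)},\qquad
\beta_s=\frac{\sqrt{(s-m_+^2)(s-m_-^2)}}{s},\nonumber\\
\rho_T=\frac{\kappa\beta_s}{6s}\Big[|w_L+w_R|^2(s-m_-^2)(2s+m_+^2)+|w_L-w_R|^2(s-m_+^2)(2s+m_-^2)\Big].
\label{PiT}
\end{gather}
Hence
\begin{equation}
\delta d_W=\int\frac{\rho_T\,ds}{s(s-1)^2}\Big[\frac s{t+s}-\frac1{t+1}\Big].
\label{super}
\end{equation}
The bracket is the difference of the transverse propagators of two $W$ bosons with the same $G_F$ and with squared masses $s$ and $1$. The massless Goldstone diagram depends on $G_F$ but not on $s$. The bracket therefore contributes $C_i^\SM(x/s)-C_i^\SM(x)$, where $i=7,8$ and the one-loop functions are \cite{IL}
\begin{equation}
C_7^\SM=\frac{x(7-5x-8x^2)}{24(x-1)^3}+\frac{x^2(3x-2)\ln x}{4(x-1)^4},\qquad
C_8^\SM=\frac{x(2+5x-x^2)}{8(x-1)^3}-\frac{3x^2\ln x}{4(x-1)^4}.
\end{equation}
Partial fractions verify the representation
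\begin{equation}
C_i^\SM(x/s)=-\int_0^\infty\frac{t\,K_i\,dt}{t+s},\qquad
K_i=\frac{3x^2n_i}{4(t+x)^4},\qquad n_7=x+\tfrac23t,\quad n_8=t .
\label{K}
\end{equation}
So the first part of $\delta{\cal D}$ contributes $\int dt\,K_i\,\delta d_W$.

This form also holds for light fermions. Subtract first at a spacelike point, and note that the on-shell self energy differs from the result by a multiple of $t$. Then $\delta d_W$ is again a superposition of the brackets in Eq.~(\ref{super}) and of their derivatives with respect to $s$.

For the second part, put $\zb=1-z$ and
\begin{gather}
M_z^2=zm_U^2+\zb m_D^2,\qquad \Delta_z=M_z^2+z\zb t,\qquad \omega=Q_D+z,\nonumber\\
\chi=-Az\zb\,\delta+2m_Um_D\big[(2z-1)R+iI\big].
\end{gather}
Appendix \ref{appA} gives
\begin{equation}
a=-\frac{\kappa A}3+2\kappa\int_0^1dz\,\frac{\omega\chi}{\Delta_z}.
\label{a}
\end{equation}
This term is already linear in $F$, so the quark propagator in Eq.~(\ref{line}) is the free one. We use
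\begin{equation}
i F_{\perp\mu\nu}\gamma^\nu\slashed\ell\gamma^\mu=\tfrac12\{\sigma\!\cdot\!F_\perp,\slashed\ell\},\qquad
\langle F_\perp\rangle=\tfrac12F,\qquad
\{\sigma\!\cdot\!F_\perp,\slashed q\}=\{\sF,\slashed q\}.
\end{equation}
With $\ell=p+q$, the term linear in $p$ is
\begin{equation}
\Big\langle\frac{\{\sigma\!\cdot\!F_\perp,\slashed\ell\}}{2(\ell^2-x)}\Big\rangle
=\frac{\{\sF,\slashed p\}}4\Big[\frac1{q^2-x}-\frac{q^2}{(q^2-x)^2}\Big]
=-\frac{x\,\{\sF,\slashed p\}}{4(t+x)^2}.
\end{equation}
The two parts together give
\begin{equation}
\Delta C_i^{WW}=\int_0^\infty dt\,d_W^2\Big[-K_i\hat\Pi_T+\delta_{i7}\frac{x\,t\,a}{4(t+x)^2}\Big].
\label{WW}
\end{equation}

\subsection{The corrections from a fermion loop attached to $W^\pm$ and $G^\pm\,(H^\pm)$}

These are the Barr--Zee diagrams. Their inner vertex is known for the top--bottom loop \cite{BCK}. For general couplings, appendix \ref{appA} gives
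\begin{align}
b_j=-2\kappa\int_0^1dz\,\frac{\omega}{\Delta_z}\Big\{&zm_U\big[\zb\,w_L^*y^j_L-(1+z)w_R^*y^j_R\big]\nonumber\\
&+\zb m_D\big[z\,w_R^*y^j_L-(1+\zb)w_L^*y^j_R\big]\Big\},\qquad
\bar b_j=\big[b_j(L\leftrightarrow R)\big]^* .
\label{b}
\end{align}
When the scalar ends on the $s$ quark, the propagator is $id_Wd_jb_ju_\mu$. When it ends on the $b$ quark, the propagator is $-id_Wd_j\bar b_ju_\mu$. Since $\langle(p\cdot q)u\rangle=q^2Fp/4$ and $\langle\slashed u\slashed q\rangle=-iq^2\sF/4$, the required averages are
\begin{gather}
m_t\langle P_RS_t\,\slashed uP_L\rangle=m_t\langle\slashed uP_LS_tP_L\rangle
=\frac{xt\;\gamma\!\cdot\!(Fp)P_L}{2(t+x)^2}\;\to\;-\frac{i\,xt\,m_b\,\sF}{8(t+x)^2},\nonumber\\
\langle\slashed uP_LS_tP_R\rangle=-\frac{i\,t\,\sF}{4(t+x)}.
\end{gather}
The GIM subtraction replaces $t/(t+x)$ by $-x/(t+x)$ in the last expression. We obtain
\begin{equation}
\Delta C_i^{WS}=\delta_{i7}\sum_j\int_0^\infty dt\,\frac{xt\,d_Wd_j}{4(t+x)}
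\Big[\xi_j^d\bar b_j+\frac{t\,(\xi_j^u\bar b_j-\xi_j^{u*}b_j)}{2(t+x)}\Big].
\label{WS}
\end{equation}
For the Goldstone boson, Eq.~(\ref{yG}) turns Eq.~(\ref{b}) into
\begin{equation}
b_0=-2\kappa\int_0^1dz\,\frac\omega{\Delta_z}\Big[\chi+2M_z^2\big(\zb|w_L|^2-z|w_R|^2\big)\Big],
\label{b0}
\end{equation}
and $\bar b_0$ is the same expression with $|w_L|\leftrightarrow|w_R|$ in the last term.

The kernels can be tested on local vertices. An anomalous magnetic coupling of the $W$ corresponds to $a=-b_0=-\bar b_0=\Delta\kappa_\gamma$, and the coupling $\lambda_\gamma$ corresponds to $a\propto t$. Setting $\Delta\kappa_\gamma=1$ or $a=t$ in Eqs.~(\ref{WW}) and (\ref{WS}) gives, respectively,
\begin{equation}
f_\kappa=-\frac x{2(x-1)^2}-\frac{x^2(x-3)\ln x}{4(x-1)^3},\qquad
f_\lambda=\frac{x(x+1)}{4(x-1)^2}-\frac{x^2\ln x}{2(x-1)^3}.
\end{equation}
These are the functions $f_7^\kappa$ and $f_7^\lambda$ of Ref.~\cite{BH}.

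\subsection{The corrections from a fermion loop in the $G^\pm\,(H^\pm)$ self energies}

Define $X_{jj'}=y_L^{j*}y_L^{j'}+y_R^{j*}y_R^{j'}$ and $Z_{jj'}=y_L^{j*}y_R^{j'}+y_R^{j*}y_L^{j'}$. Then
\begin{equation}
\hat\Pi_{jj'}=t^2\int_{m_+^2}^\infty\frac{\rho_{jj'}\,ds}{s^2(s+t)},\qquad
\rho_{jj'}=\kappa\beta_s\big[X_{jj'}(s-m_U^2-m_D^2)-2Z_{jj'}m_Um_D\big].
\label{PiS}
\end{equation}
The corrected propagator $d_j\hat\Pi_{jj'}d_{j'}$ depends only on $P^2$. By partial fractions it is a superposition of free scalar propagators.

At one loop, a scalar of squared mass $s$ contributes $\xi^{u*}[\xi^uC_i^\SM(y)/3-\xi^dC_i^{XY}(y)]$ with $y=x/s$, where \cite{BG}
\begin{equation}
C_7^{XY}=\frac{y\,[-5y^2+8y-3+(6y-4)\ln y]}{12(y-1)^3},\qquad
C_8^{XY}=\frac{y\,[-y^2+4y-3-2\ln y]}{4(y-1)^3}.
\end{equation}
Both functions equal $-\int_0^\infty dt\,xtn_i/[2(t+x)^3(t+s)]$. Together with Eq.~(\ref{K}), this gives
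\begin{equation}
\Delta C_i^{SS}=\sum_{jj'}\int_0^\infty dt\,K_i^{jj'}d_jd_{j'}\hat\Pi_{jj'},\qquad
K_i^{jj'}=\frac{xtn_i\,\xi_{j'}^{u*}}{4(t+x)^4}\big[2(t+x)\xi_j^d-x\xi_j^u\big].
\label{SS}
\end{equation}
The Goldstone kernel $K_i^{00}$ is positive and is not suppressed by $m_b$.

\subsection{The complete result and its heavy mass limit}

The sum of Eqs.~(\ref{WW}), (\ref{WS}) and (\ref{SS}) is
\begin{align}
\Delta C_i={}&\int_0^\infty dt\Big[-K_id_W^2\hat\Pi_T+\sum_{jj'}K_i^{jj'}d_jd_{j'}\hat\Pi_{jj'}\Big]\nonumber\\
&+\delta_{i7}\int_0^\infty dt\,\frac{xt\,d_W}{4(t+x)}\Big\{\frac{a\,d_W}{t+x}
+\sum_jd_j\Big[\xi_j^d\bar b_j+\frac{t\,(\xi_j^u\bar b_j-\xi_j^{u*}b_j)}{2(t+x)}\Big]\Big\}.
\label{master}
\end{align}
All the integrals converge. At fixed $s$ or $z$ the integrand is rational in $t$, so only one non-elementary integration remains. Applied to the SM fermions, Eq.~(\ref{master}) also gives the fermion loop corrections in the aligned two-Higgs-doublet model.

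For one doublet and $m_+>1$, the first line of Eq.~(\ref{master}) becomes
\begin{equation}
\int_{m_+^2}^\infty ds\Big\{\rho_T\frac{C_i^\SM(x/s)-C_i^\SM(x)}{s(s-1)^2}
+\frac{\rho_{00}}{s^2}\Big[\tfrac13C_i^\SM-C_i^{XY}\Big](x/s)\Big\},
\label{spec}
\end{equation}
where
\begin{equation}
\rho_{00}=\frac{\kappa\beta_s}2\Big[|w_L+w_R|^2m_-^2(s-m_+^2)+|w_L-w_R|^2m_+^2(s-m_-^2)\Big].
\end{equation}
The functions $\rho_T$, $\rho_{00}$, $K_i$ and $K_i^{00}$ are all non-negative, and hence so are both terms of Eq.~(\ref{spec}). For $i=8$ there is no other term. Thus, with one doublet,
\begin{equation}
\Delta C_8\ge0
\end{equation}
for every heavy fermion sector, and different pairs cannot cancel. The only CP violating term is
\begin{equation}
{\rm Im}\,\Delta C_7=-\kappa\,x\,m_Um_DI\int_0^\infty dt\,\frac{t^2+xt+x}{(t+1)^2(t+x)^2}\int_0^1dz\,\frac\omega{\Delta_z}.
\end{equation}
In particular, a common phase of $w_L$ and $w_R$ has no effect.

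Next consider a multiplet of mass $M>1/2$ with no Yukawa couplings. Here $w_L=w_R=w$ and $y^j=0$, so only Eq.~(\ref{WW}) contributes. Its size is set by the oblique parameter $W$ of Ref.~\cite{BPRS}, which we write as
\begin{equation}
\hat W=\int\frac{\rho_T\,ds}{s^3}=\sum\frac{4\kappa|w|^2}{15M^2}.
\end{equation}
A Dirac multiplet of isospin $J$ has $\sum|w|^2=\frac23J(J+1)(2J+1)$, and a Majorana multiplet has half of this. Equations (\ref{PiT}) and (\ref{a}) give
\begin{equation}
0\le\delta d_W\le\frac t{t+1}\,\frac{\hat W}{1-1/(4M^2)},\qquad
0\le-a=2\kappa|w|^2\int_0^1dz\,\frac{(2z-1)^2z\zb\,t}{M^2+z\zb t}\le\frac{\hat Wt}4 .
\label{ineq}
\end{equation}
The result does not depend on the charges, and for all $M>1/2$ it obeys
\begin{equation}
-\frac{f_\lambda}4\hat W\le\Delta C_7\le\frac{|C_7^\SM|\,\hat W}{1-1/(4M^2)},\qquad
0\le\Delta C_8\le\frac{|C_8^\SM|\,\hat W}{1-1/(4M^2)}.
\label{bound}
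\end{equation}
This excludes the mass independent, charge dependent limit given for the $WW$ diagrams in Ref.~\cite{YF}.

Finally, let all the gauge invariant fermion masses scale with $M\to\infty$, keeping the Yukawa couplings and scalar masses fixed. Expand the fermion propagators in insertions of the Higgs expectation value $v$. The center of $SU(2)_L$ reverses every doublet and leaves $W$ unchanged. Hence, after the sum over pairs, $a$ is even in $v$ while $b_j$ and $\bar b_j$ are odd.

Each coefficient in this expansion is a power of $M$ times a bounded function of $t/M^2$. It follows that $b_j$, $\bar b_j$ and $a-a|_{v=0}$ are $O(M^{-2})$, while $a|_{v=0}$ obeys Eq.~(\ref{ineq}). The spectral densities are $O(s)$ and start at $s\sim M^2$, and $K_i^{jj'}=O(1/t)$. Equation (\ref{master}) is therefore $O(M^{-2}\ln M^2)$, and the logarithm arises only in $\Delta C_i^{SS}$.

For one doublet, set $\Delta\kappa_\gamma=a(0)$. By Eq.~(\ref{b0}) and anomaly cancellation, this also equals $-b_0(0)$ and $-\bar b_0(0)$. Up to terms that vanish faster than $M^{-2}$,
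\begin{align}
\Delta C_7&=\hat W\Big(|C_7^\SM|-\frac{f_\lambda}4\Big)+\Delta\kappa_\gamma f_\kappa
+x\int\frac{\rho_{00}\,ds}{s^3}\Big(\frac13\ln\frac sx-\frac{25}{72}\Big),\nonumber\\
\Delta C_8&=\hat W|C_8^\SM|+x\int\frac{\rho_{00}\,ds}{s^3}\Big(\frac12\ln\frac sx-\frac56\Big).
\label{heavy}
\end{align}
Terms of this order are also accessible through dimension six matching \cite{SMEFT}. Equation (\ref{master}) contains all the higher powers as well, and it applies to chiral fermions, which do not decouple.

\section{The corrections to the branching ratio of $B\to X_s\gamma$\label{sec3}}

Reference \cite{Misiak} gives $10^4BR=3.54-8.51\,\Delta C_7-2.16\,\Delta C_8$ for real shifts at the matching scale $160$ GeV. Thus
\begin{equation}
\frac{\delta BR}{BR}=-2.40\,\Delta C_7-0.61\,\Delta C_8 .
\end{equation}
We take $m_W=80.4$ GeV and $x=4$, which is close to the running top mass at that scale. Then $g^2/32\pi^2=1.35\times10^{-3}$ and
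\begin{equation}
C_7^\SM=-0.186,\quad C_8^\SM=-0.094,\quad f_\kappa=-0.428,\quad f_\lambda=0.145 .
\end{equation}
In this section we restore mass units.

For a multiplet without Yukawa couplings, Eq.~(\ref{bound}) gives
\begin{equation}
\Big|\frac{\delta BR}{BR}\Big|\le\frac{0.51\,\hat W}{1-m_W^2/4M^2},
\label{BRbound}
\end{equation}
and $\delta BR/BR\simeq-0.42\,\hat W$ at large $M$.

The benchmark of Ref.~\cite{YF} has equal masses, $w_L=w_R$, $|w|^2=2$ and $N\le3$. For these values Eq.~(\ref{yG}) forces $y^0=0$, so the nonzero Goldstone couplings assumed there violate gauge invariance. At $M=200$ GeV we have $\hat W\le3.5\times10^{-4}$. The $W$ and Goldstone diagrams then change the branching ratio by less than $2\times10^{-4}$, for any charges and phases. At $M=1$ TeV the bound is below $10^{-5}$.

The charged Higgs diagrams of that benchmark are not covered by Eq.~(\ref{BRbound}) and can be much larger. For $y_L^1=y_R^1=y$ they contain
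\begin{equation}
\bar b_1=4\kappa\,Ywy^*\,\frac M{m_W}\int_0^1dz\,\frac{z^2+\zb^2}{\Delta_z},
\end{equation}
which is multiplied by $\xi_1^d$ in Eq.~(\ref{master}). The same factor $\xi_1^d$ multiplies the self energies $\hat\Pi_{1j'}$ in Eq.~(\ref{SS}). A prediction at large $\xi_1^d$ must therefore include them.

To see the effect of Yukawa couplings with one doublet $H$, take a Dirac doublet $\Psi$ and Dirac singlets $U',D'$. Give them a common mass $M$ and the interaction
\begin{equation}
{\cal L}=-h\big(\bar\Psi\tilde HU'+\bar\Psi HD'\big)+{\rm h.c.}
\end{equation}
Each charge sector has masses $M\pm\mu$ with $\mu=hv/\sqrt2$, and all four pairs have $w_L=w_R=1/2$. To order $\mu^2$, Eq.~(\ref{a}) gives $\Delta\kappa_\gamma=2\kappa\mu^2/5M^2$, and the two pairs with unequal masses give $\rho_{00}\propto\mu^2s\beta_s^3$. We need the integrals
\begin{equation}
\int_{4M^2}^\infty\frac{\beta_s^3\,ds}{s^2}=\frac1{10M^2},\qquad
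\int_{4M^2}^\infty\frac{\beta_s^3\,ds}{s^2}\ln\frac s{M^2}=\frac{46}{15}\,\frac1{10M^2}.
\end{equation}
The terms of Eq.~(\ref{heavy}) proportional to $h^2$ are then
\begin{align}
\Delta C_7&=\frac{2Nh^2m_t^2}{15(4\pi)^2M^2}\Big(\ln\frac{M^2}{m_t^2}+\frac{81}{40}+\frac{3f_\kappa}x\Big),\nonumber\\
\Delta C_8&=\frac{Nh^2m_t^2}{5(4\pi)^2M^2}\Big(\ln\frac{M^2}{m_t^2}+\frac75\Big).
\end{align}
For $N=3$, $h=1$ and $M=1$ TeV, these give $\Delta C_7\simeq3.5\times10^{-4}$ and $\Delta C_8\simeq5.0\times10^{-4}$. The Goldstone self energy contributes about $-1.2\times10^{-3}$ to $\delta BR/BR$. All the other diagrams together contribute about $+5\times10^{-5}$. The previously omitted diagrams thus determine both the size and the sign of the effect in this model.

\section{Conclusions\label{sec4}}

Equation (\ref{master}) is the complete two-loop contribution of a closed fermion loop to $C_7$ and $C_8$, for unmixed fermions and flavor-aligned Higgs doublets. It holds for arbitrary masses and couplings. It does not include QCD corrections to the matching or the two-loop diagrams without a closed fermion loop.

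With one doublet, heavy fermions give $\Delta C_8\ge0$. Vector-like fermions decouple as $M^{-2}\ln M^2$, and their leading effect comes from the scalar self energies. A multiplet with only gauge couplings changes the branching ratio by at most about half of its contribution to $\hat W$. A visible effect from vector-like fermions therefore requires large Yukawa couplings or a charged Higgs boson with enhanced couplings.

\appendix

\section{Form factors in the two-loop Wilson coefficients\label{appA}}

With vertices $\Gamma^B$ read from Eq.~(\ref{L}) and their conjugates $\bar\Gamma^A$, the self energy is
\begin{equation}
\Pi^{AB}(q)=iN\int\frac{d^dk}{(2\pi)^d}\,{\rm Tr}\big[\bar\Gamma^AS_U(\ell)\,\Gamma^BS_D(k)\big],\qquad \ell=k+q .
\end{equation}
Put $D_U=\ell^2-m_U^2$, $D_D=k^2-m_D^2$, $\ell=r+\zb q$ and $k=r-zq$. Also define $\varrho=z\zb q^2=M_z^2-\Delta_z$ and $L=1/\epsilon-\ln\Delta_z$, with $d=4-2\epsilon$. Including the factor $iNg^2/2$, the momentum integrals under $\int_0^1dz$ are
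\begin{equation}
\frac1{D_UD_D}\to-\kappa L,\qquad
\frac1{D_U^2D_D}\to\frac{\kappa z}{\Delta_z},\qquad
\frac{(1-2/d)r^2}{D_U^2D_D}\to-\kappa z(L-1).
\end{equation}
When $D_D$ is squared instead, the factor $z$ becomes $\zb$.

At $F=0$, with $B=2AM_z^2-4Rm_Um_D$, the standard traces give
\begin{gather}
\Pi_T=\kappa\int dz\,(B-4A\varrho)L,\qquad \Pi_L=\kappa\int dz\,BL,\nonumber\\
\Pi_{jj'}=\kappa\big[X_{jj'}(q^2-m_U^2-m_D^2)-2Z_{jj'}m_Um_D\big]\int dz\,L+{\rm const}.
\end{gather}
On the interval where $\Delta_z<0$ we have ${\rm Im}\,L=\pi$. This interval has length $\beta_s$ and center $(s-\delta)/2s$. The imaginary parts are therefore $-\pi\rho_T$ and $\pi\rho_{jj'}$, which gives Eqs.~(\ref{PiT}) and (\ref{PiS}). The scalar self energy has no term linear in $F$, since $q^\mu F_{\mu\nu}q^\nu=0$.

At first order in $F$, the vector self energy has three parts. The chirality conserving part without $\gamma_5$ follows from the $d$-dimensional trace
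\begin{equation}
\tfrac18{\rm Tr}\big[\gamma^\mu\{\sF,\slashed\ell\}\gamma^\nu\slashed k\big]
=-2i\big[\ell\!\cdot\!k\,F^{\mu\nu}+\ell^\mu(Fk)^\nu-\ell^\nu(Fk)^\mu\big]
\to-2i\big[(1-\tfrac2d)r^2F^{\mu\nu}-\varrho F_\perp^{\mu\nu}\big].
\end{equation}
The insertion on the $D$ line has the opposite sign. The chirality flipping part follows from ${\rm Tr}[\gamma^\mu\sF\gamma^\nu]=8iF^{\mu\nu}$. The part proportional to $A_-$ follows from Eq.~(\ref{dual}) and is symmetric in $\mu\nu$. Define
\begin{equation}
\omega'=zQ_U-\zb Q_D=2z\zb+(2z-1)\omega .
\end{equation}
The sum of the three parts is
\begin{align}
\Pi^{\mu\nu}\big|_F=i\kappa\int dz\Big\{&2A\omega'\Big[(L-1)F^{\mu\nu}+\frac\varrho{\Delta_z}F_\perp^{\mu\nu}\Big]
+\frac{4m_Um_D}{\Delta_z}(\omega'R+i\omega I)F^{\mu\nu}\nonumber\\
&+\frac{2A_-\omega z\zb}{\Delta_z}(u^\mu q^\nu+q^\mu u^\nu)\Big\}.
\label{PiF}
\end{align}

The first two terms of $\Pi^{\mu\nu}$ in Eq.~(\ref{decomp}) equal $\Pi_T({\cal K})-P\,\Lambda\,P$, where
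\begin{equation}
\Lambda=\frac{\Pi_T-\Pi_L}{q^2}=-4\kappa A\int dz\,z\zb L .
\end{equation}
By Eq.~(\ref{star}), their symbol already contains
\begin{equation}
i\big(\tfrac12\Lambda-2\dot\Pi_T\big)F+iq^2\dot\Lambda\,(F-F_\perp),
\label{minimal}
\end{equation}
where a dot means $d/dq^2$. Subtracting this from Eq.~(\ref{PiF}) and taking the transverse part gives
\begin{equation}
\frac a\kappa=\int dz\Big\{A(2\omega'-6z\zb)L-2A\omega'
+\frac{2A\omega'\varrho+2z\zb(B-4A\varrho)+4m_Um_D(\omega'R+i\omega I)}{\Delta_z}\Big\}.
\end{equation}
Since $2\omega'-6z\zb=-2\partial_z(z\zb\omega)$, the divergence cancels. Integration by parts turns the first term into $-2A\omega[z\zb\delta+(2z-1)\varrho]/\Delta_z$. The terms containing $\varrho$ or $M_z^2$ then combine to $4Az\zb(M_z^2-\varrho)/\Delta_z=4Az\zb$. Using $\int dz\,(4z\zb-2\omega')=-1/3$, we obtain Eq.~(\ref{a}).

For the mixed self energy, let $\lambda=L,R$ denote a chirality, $\bar\lambda$ the opposite one, and $\eta_{L,R}=\pm1$. Equations (\ref{S}) and (\ref{dual}) give
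\begin{align}
\Pi^\mu_{Wj}=-2\kappa\int dz\sum_\lambda w_\lambda^*\Big\{
&m_Uy^j_\lambda\Big[zLq^\mu+\frac{iu^\mu}{\Delta_z}\big(\eta_\lambda Q_Dz\zb-2\delta_{\lambda R}Q_Uz^2\big)\Big]\nonumber\\
-{}&m_Dy^j_{\bar\lambda}\Big[\zb Lq^\mu+\frac{iu^\mu}{\Delta_z}\big(\eta_\lambda Q_Uz\zb+2\delta_{\lambda L}Q_D\zb^2\big)\Big]\Big\}.
\end{align}
The symbol of $P^\mu\varphi_j$ is $q^\mu\varphi_j-iu^\mu\dot\varphi_j$. So $b_j$ is the coefficient of $iu^\mu$ above plus $\dot\varphi_j$, with $\dot L=z\zb/\Delta_z$. This gives Eq.~(\ref{b}). Hermitian conjugation exchanges the two duality components of $F$, and so does $L\leftrightarrow R$. This gives the expression for $\bar b_j$.

It remains to check that the Goldstone boson enters through $W-PG$. At $F=0$, Eq.~(\ref{yG}) gives $\varphi_0=-\Pi_L$ directly. Also, $\int dz\,[\delta+(2z-1)q^2]L=\int dz\,L\,\partial_z\Delta_z$ is independent of $q^2$. Hence $\Pi_{00}-q^2\Pi_L$ is a constant, which the tadpole counterterm removes.

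At first order in $F$, contract the difference of Eqs.~(\ref{PiF}) and (\ref{minimal}) with $-q_\nu$. The result is $iu^\mu$ times
\begin{equation}
-a+2\kappa\int dz\,\frac{\omega\varrho}{\Delta_z}\big[(2z-1)A-A_-\big]=b_0+2\kappa YA_- ,
\end{equation}
where we used $\varrho=M_z^2-\Delta_z$ and Eq.~(\ref{b0}). The last term is the gauge anomaly and cancels in the sum over pairs. This identity also fixes the constant $-\kappa A/3$ in Eq.~(\ref{a}) independently of the regularization.

\section{The standard model fermion loops\label{appB}}

Let $\kappa_0=g^2/32\pi^2$. Equation (12) of Ref.~\cite{CM} corresponds to $\Delta C_7=4\kappa_0f(x)$. Expanding the function $f$ given in their Eq.~(13), we find
\begin{align}
4f&=\frac{\pi^2-4}{12}x+\frac12\ln x+\frac{61}{24}-\frac{\pi^2}4+o(1), &x&\to\infty,\label{CM1}\\
4\,{\rm Re}f&=x\Big(\frac{10}3\ln x+\frac{\pi^2+11}3\Big)+o(x), &x&\to0 .\label{CM2}
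\end{align}

In Eq.~(\ref{master}), each of the nine massless doublets has $\hat\Pi_T=-\frac23\kappa_0t\ln t$ and $a=-\kappa_0/3$. The top--bottom pair has $\kappa=3\kappa_0$ and $\omega=z-\frac13$. With $\tau=t/x$, its form factors are
\begin{gather}
\hat\Pi_{00}=\kappa x^2\Big[\frac{(1+\tau)^2}\tau\ln(1+\tau)-1-\frac{3\tau}2\Big],\nonumber\\
a+\frac\kappa3=b_0=-2\kappa\int_0^1\frac{\omega\zb\,dz}{1+\zb\tau},\qquad
\bar b_0=2\kappa\int_0^1\frac{\omega(1+z)\,dz}{1+\zb\tau}.
\end{gather}
For every $x$, the Goldstone self energy gives
\begin{equation}
\Delta C_7^{SS}=\frac{\kappa x}{12}\int_0^\infty d\tau\,\frac{(3+2\tau)(1+2\tau)}{\tau(1+\tau)^4}\,\frac{\hat\Pi_{00}}{\kappa x^2}
=\kappa_0x\,\frac{\pi^2-4}{12}.
\label{GGSM}
\end{equation}

As $x\to\infty$, $\Delta C_7^{WW}$ vanishes and
\begin{equation}
\Delta C_7^{WS}\to\frac\kappa2\int_0^1dz\,\omega\Big[(1+z)\ln x+\frac1z+\frac{1-z^3}{z^2}\ln\zb\Big]
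=\kappa_0\Big(\frac12\ln x+\frac{61}{24}-\frac{\pi^2}4\Big).
\end{equation}
Adding Eq.~(\ref{GGSM}) reproduces Eq.~(\ref{CM1}).

As $x\to0$ at fixed $\tau$, the top--bottom pair has
\begin{equation}
\hat\Pi_T\to-\kappa x\Big[\frac23\tau\ln x+\frac{(1+\tau)^2(2\tau-1)}{3\tau^2}\ln(1+\tau)+\frac1{3\tau}-\frac16\Big].
\end{equation}
In units of $\kappa_0x$, the contributions to $\Delta C_7$ are
\begin{center}
\begin{tabular}{ll}
\hline
$\hat\Pi_T$, massless doublets & $\frac74\ln x+\frac32$\\
$\hat\Pi_T$, top--bottom & $\frac7{12}\ln x+\frac{5\pi^2}{12}-\frac{23}8$\\
$\hat\Pi_{00}$ & $\frac{\pi^2}{12}-\frac13$\\
constant part of $a$, all doublets\qquad{} & $\ln x+2$\\
rest of $a$, with $b_0$ and $\bar b_0$ & $\frac{27}8-\frac{\pi^2}6$\\
\hline
\end{tabular}
\end{center}
Their sum is $\frac{10}3\ln x+\frac13(\pi^2+11)$, in agreement with Eq.~(\ref{CM2}). The two limits together test every kernel of Eq.~(\ref{master}) for $C_7$.

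\end{document}
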